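\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{p}}}

\title{Hardness of Computing the Diameter of Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\PiTwo$-complete to decide whether the graph associahedron of a given graph has diameter at most a given number, even when the graph is a split graph.
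The diameter of graph associahedra has been determined or estimated for many graph classes, but its computation was not known to be even NP-hard.
We also show that, for some constant $\varepsilon>0$, it is NP-hard to estimate the diameter or the radius within an additive error of $\varepsilon N^2$, where $N$ is the number of vertices of the graph.
Hence neither quantity has a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
Both results carry over to base polytopes of polymatroids given by explicit coverage functions.
For matroids, the diameter of the base polytope is computable in polynomial time.
\end{abstract}

\section{Introduction}

To every connected graph $G$, Carr and Devadoss~\cite{CD} assigned a simple polytope $\A(G)$, the \emph{graph associahedron} of $G$.
Paths give the classical associahedra, cycles give the cyclohedra, and complete graphs give the permutahedra.

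The vertices of $\A(G)$ are the \emph{elimination trees} of $G$.
Such a tree is built by choosing a vertex $v$ of $G$ as the root and attaching to it one elimination tree for each component of $G-v$.
Two elimination trees are adjacent on $\A(G)$ if they differ by a \emph{rotation}, which exchanges a vertex with its parent; see Section~\ref{sec:prelim}.
When $G$ is a path, these are binary search trees and their usual rotations.

We study the \emph{diameter} $\diam(\A(G))$, the largest rotation distance between two elimination trees of $G$.
For paths, its exact value is the subject of the theorems of Sleator, Tarjan, and Thurston~\cite{STT} and of Pournin~\cite{Pournin}.
Later work treated other graphs, one class at a time.
This raises the question of how difficult it is to determine the diameter for an arbitrary graph.

\begin{center}
\begin{tabular}{p{0.9\textwidth}}
\hline
\textsc{Diameter of Graph Associahedra}\\
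\hline
Input: A connected graph $G$ and an integer $k$\\
Question: Is $\diam(\A(G))\le k$?\\
\hline
\end{tabular}
\end{center}

The distance between two \emph{given} elimination trees is NP-hard to compute~\cite{Ito}, even when $G$ is a path~\cite{Dorfer}.
This does not imply hardness of the diameter: for paths, the diameter has a closed formula.
To our knowledge, no hardness result for the diameter was known.
Our first theorem determines its complexity.
A \emph{split graph} is a graph whose vertices can be partitioned into a clique and an independent set.

\begin{theorem}\label{thm:main}
\textsc{Diameter of Graph Associahedra} is $\PiTwo$-complete, even for split graphs.
\end{theorem}

Thus, unless the polynomial hierarchy collapses, neither upper bounds nor lower bounds on the diameter have efficiently checkable certificates in general.
By comparison, the diameter for \emph{complete} split graphs has a closed formula~\cite{CPV}.

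Our second theorem concerns approximation.
It also covers the \emph{radius}, which is defined by $\rad(\A(G))=\min_T\max_{T'}\dist(T,T')$.

\begin{theorem}\label{thm:apx}
There is a constant $\varepsilon>0$ such that, given a connected graph $G$ on $N$ vertices, it is NP-hard to estimate $\diam(\A(G))$ within an additive error of $\varepsilon N^2$.
The same holds for $\rad(\A(G))$.
In particular, both are NP-hard to approximate within a factor of $1+\varepsilon$.
\end{theorem}

The order of the error is best possible, because the diameter is at most $\binom N2$.

We next turn to polymatroids.
A family $\mathcal H$ of nonempty subsets of a finite set $V$ defines the \emph{coverage function} $\rho(X)=|\{e\in\mathcal H\mid e\cap X\neq\emptyset\}|$.
This is the rank function of a polymatroid, whose base polytope
\[
\mathbf B(\mathcal H)=\Bigl\{x\in\mathbb R^V \Bigm| \sum_{v\in X}x_v\le\rho(X)\text{ for all }X\subseteq V,\ \sum_{v\in V}x_v=\rho(V)\Bigr\}
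\]
is also called a \emph{hypergraphic polytope}.
The base polytope of a matroid has diameter $\max|B\setminus B'|$, taken over pairs of bases, and matroid intersection computes this in polynomial time (see, e.g.,~\cite{LM}).
For polymatroids, the problem is complete for the second level of the polynomial hierarchy already in the following explicit setting.

\begin{theorem}\label{thm:poly}
Given a list of sets $\mathcal H$ and an integer $k$, it is $\PiTwo$-complete to decide whether $\mathbf B(\mathcal H)$ has diameter at most $k$.
This holds even if all sets have size at most four and $\mathbf B(\mathcal H)$ is simple.
For sets of size at most ten, the diameter and the radius are NP-hard to approximate within some constant factor greater than one.
\end{theorem}

\subsection*{Related Work}

Manneville and Pilaud~\cite{MP} showed that the diameter of $\A(G)$ lies between $|E(G)|$ and $\binom N2$, and they determined it for stars.
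Pournin~\cite{PourninCyc} found its asymptotic value for cycles.
Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP} showed that its maximum over trees is $\Theta(N\log N)$, and Berendsohn~\cite{Ber} determined it up to a constant factor for every caterpillar.
Cardinal, Pournin, and Valencia-Pabon~\cite{CPV} did the same for trivially perfect graphs.
They also gave exact values for complete split graphs and unbalanced complete bipartite graphs.

Previous complexity results on these polytopes concern distances.
Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto~\cite{Ito} proved hardness of distances on graph associahedra and polymatroids, and remarked that the corresponding question for the diameter was unstudied.
Dorfer~\cite{Dorfer} proved NP-completeness of distances on the classical associahedron.
Distances on hypergraphic polytopes are hard to approximate~\cite{CS,CSSV}, while distances on graph associahedra are fixed-parameter tractable~\cite{CSSV}.

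For polytopes given by inequalities, computing the diameter is weakly NP-hard by Frieze and Teng~\cite{FT} and strongly NP-hard by Sanit\`a~\cite{San}.
For bipartite perfect matching polytopes, N\"obel and Steiner~\cite{NS} proved NP-hardness, Wulf~\cite{Wulf} proved $\PiTwo$-completeness, and Livanos and Ma~\cite{LM} excluded every constant approximation factor.
Those polytopes are in general not simple.
Black and Steiner~\cite{BS} proved NP-hardness for simple polytopes.
Our polytopes are simple, but they are specified by a graph or a set family and have exponentially many facets.
Hence our theorems are not statements about input by inequalities.

\subsection*{Technique Overview}

The diameter is the value of a game: one player chooses two trees, and the other connects them by a short path.
A reduction has to control every choice of the first player.

Our split graph has a large independent set.
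The first player can place it above the clique in both trees, in opposite orders.
Then each independent vertex has to travel down past its neighbors and back up.
Reversals of this kind appear in~\cite{MP,CPV}, and Berendsohn~\cite{Ber} viewed such travelling vertices as queries to a search tree.
The cost of the trips depends on the ordering of the clique.
We choose the neighborhoods so that the cheapest orderings encode an arbitrary NP-definable family $\mathcal S$.
Additional vertices, called walls, prevent the second player from gaining by changing the ordering between trips.
What remains is a game on orderings: the first player chooses $\pi$ and $\pi'$, and the second must walk from $\pi$ to $\pi'$ through a member of $\mathcal S$.

This argument needs vertex weights.
As in Ito et al.~\cite{Ito}, we simulate weights by copies of vertices, and we prove lower bounds by averaging over projections.
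For the diameter, copies cause a new difficulty.
The first player may interleave them, and so play ``fractional'' truth assignments.
However, the pairwise statistics of an interleaving are those of \emph{independent} random variables, and such statistics obey nonlinear constraints, as is known from nontransitive dice~\cite{Try}.
We use one such constraint to extract a truth assignment from any two interleavings.

Theorem~\ref{thm:apx} is proved by a separate reduction from vertex cover, with the same basic tools.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
An \emph{ordering} of a finite set is a list of its elements.
The reverse of a list $\sigma$ is $\rev(\sigma)$, and juxtaposition denotes concatenation.
For orderings $\pi,\sigma$ of the same set, $d(\pi,\sigma)$ is the number of pairs that they order differently.

Let $T$ be an elimination tree of a connected graph $G$.
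We write $T(v)$ for the vertex set of the subtree rooted at $v$.
A vertex is \emph{above} $v$ if it is a proper ancestor of $v$, and two vertices are \emph{comparable} if one is above the other.
The graph $G[T(v)]$ is connected, and every vertex outside $T(v)$ with a neighbor in $T(v)$ is above $v$.
In particular, adjacent vertices of $G$ are comparable.

If $v$ is a child of $u$, the \emph{rotation} at these vertices produces the elimination tree $T'$ in which
\begin{itemize}
\item $T'(v)=T(u)$,
\item $T'(u)$ is the component of $G[T(u)]-v$ containing $u$, and
\item $T'(x)=T(x)$ for every other vertex $x$.
\end{itemize}
We say that $v$ \emph{passes} $u$.
When the direction does not matter, we say that $u$ and $v$ are \emph{swapped}.
The least number of rotations transforming $T$ into $T'$ is $\dist(T,T')$.

\begin{observation}\label{obs}
The following hold in every sequence of rotations.
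\begin{enumerate}[(a)]
\item Suppose that $x$ is above $y$ at some moment, $y$ is above $x$ at a later moment, and they are comparable in between. Then $y$ passes $x$ in between.
\item Suppose that $x$ is above $y$ and $y$ is above $z$ at some moment, and that $x$ and $y$ are never swapped. As long as both $x$ and $y$ remain above $z$, the next rotation cannot be $z$ passing $x$.
\item Suppose that $y$ is above $y'$ in the first tree and $y'$ is above $y$ in the last. If one of them stays above a common neighbor $x$ throughout, then $y$ and $y'$ are swapped.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), some rotation turns $T(y)\subsetneq T(x)$ into $T'(x)\subsetneq T'(y)$.
The subtree of $y$ gains $x$ and that of $x$ loses $y$, so $y$ passes $x$.
In (b), two vertices above $z$ are comparable, so $y$ stays between $x$ and $z$ by (a).
In (c), a vertex above $x$ is comparable with every other vertex that is comparable with $x$, so (a) applies.
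\end{proof}

An ordering $\sigma$ of $V(G)$ defines an elimination tree $T_\sigma$: the set $T_\sigma(v)$ is the component containing $v$ of the subgraph induced by $v$ and the later vertices.
Every elimination tree arises in this way.
Exchanging two consecutive entries of $\sigma$ performs a rotation if they lie in one component of the subgraph induced by them and the later vertices.
Otherwise, it does not change the tree.

Our upper bounds use the standard procedure of lifting vertices one by one (cf.~\cite{CPV}).

\begin{lemma}\label{lem:upper}
For orderings $\pi,\zeta$ of $V(G)$, the distance $\dist(T_\pi,T_\zeta)$ is at most the number of pairs $(v,u)$ such that $v$ is above $u$ in $T_\zeta$ and $u$ precedes $v$ in $\pi$.
\end{lemma}

\begin{proof}
Let $\zeta=(v_1,\dots,v_N)$.
Starting from $\pi$, for $i=1,\dots,N$, move $v_i$ forward to position $i$ by consecutive exchanges.
A vertex $u$ exchanged with $v_i$ in step $i$ precedes $v_i$ in $\pi$.
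The exchange changes the tree only if $u$ and $v_i$ are connected in $G[\{v_i,\dots,v_N\}]$, that is, only if $u\in T_\zeta(v_i)$.
\end{proof}

In particular, all distances are at most $\binom N2$.
Hence \textsc{Diameter of Graph Associahedra} is in $\PiTwo$: it asks whether every two trees are joined by a sequence of at most $\min\{k,\binom N2\}$ rotations.

For lower bounds, let $H$ be a connected graph with at least two vertices, and let $w\colon V(H)\to\mathbb Z_{>0}$.
A rotation swapping $u$ and $v$ has \emph{weight} $w(u)w(v)$.
The least total weight of a rotation sequence from $T$ to $T'$ is denoted by $\dist_w(T,T')$.
A \emph{blow-up} of $(H,w)$ replaces each vertex $v$ by a \emph{class} of $w(v)$ vertices, which is either a clique or an independent set.
Two classes are completely joined if their vertices are adjacent in $H$, and have no edges between them otherwise.
The next lemma is a variant of the averaging argument of Ito et al.~\cite[Section~4]{Ito}.

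\begin{lemma}\label{lem:avg}
Let $G$ be a blow-up of $(H,w)$, and let $K\subseteq V(H)$ be a set of vertices whose classes are cliques.
For all orderings $\sigma,\sigma'$ of $V(H)$,
\[
\diam(\A(G))\ge \dist_w(T_\sigma,T_{\sigma'})+\sum_{v\in K}\binom{w(v)}2 .
\]
\end{lemma}

\begin{proof}
We use projections (see~\cite{CLP,CPV}, and~\cite[Section~4.1]{Ito} for general graphs).
If $G[U]$ is connected, then restricting to $U$ any ordering that defines $T$ gives an elimination tree $T|_U$ of $G[U]$, which depends only on $T$.
A rotation swapping $u$ and $v$ changes $T|_U$ only if $u,v\in U$, and any such change is a rotation swapping $u$ and $v$.

Fix an ordering of each class.
Expand $\sigma$ using these orderings, and expand $\sigma'$ using their reverses.
Take a shortest rotation sequence between the two resulting trees of $G$.
By Observation~\ref{obs}(a), every pair within a clique class is swapped.
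Let $\ell$ be the number of rotations between vertices of different classes.

Form $U$ by choosing one vertex from each class, uniformly and independently.
Then $G[U]$ is a copy of $H$, and the sequence projects to a rotation sequence from $T_\sigma$ to $T_{\sigma'}$.
A rotation between the classes of distinct $u$ and $v$ survives with probability at most $1/(w(u)w(v))$, and a rotation within a class never survives.
The expected weight of the projection is therefore at most $\ell$.
Thus $\ell\ge\dist_w(T_\sigma,T_{\sigma'})$.
\end{proof}

\section{Hardness of an Ordering Problem}\label{sec:order}

A \emph{dice family} on a finite set $V$ is a family $X=(X_v)_{v\in V}$ of independent real random variables with finite, pairwise disjoint supports.
For an ordering $\sigma$ of $V$, define
\[
d(X,\sigma)=\sum_{v\text{ precedes }u\text{ in }\sigma}\Pr[X_u<X_v].
\]
We regard an ordering $\pi$ as the dice family in which $X_v$ is the position of $v$ in $\pi$.
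The two meanings of $d(\pi,\sigma)$ then agree.

Let $\mathcal S$ be a family of orderings of $V$, and let $\theta$ be an integer.
\begin{itemize}
\item $\mathcal S$ is \emph{$\theta$-near} if for all dice families $X,X'$ there is $\sigma\in\mathcal S$ with $d(X,\sigma)+d(X',\sigma)\le\theta+\frac12$.
\item $\mathcal S$ is \emph{$\theta$-far} if there are orderings $\pi,\pi'$ such that $d(\pi,\sigma)+d(\pi',\sigma)\ge\theta+1$ for all $\sigma\in\mathcal S$.
\end{itemize}
The two properties exclude each other.

A \emph{rule} on $V$ is a pair $(I,O)$ of disjoint subsets of $V$ with $|I\cup O|\le6$.
A set $S\subseteq V$ \emph{violates} the rule if $I\subseteq S$ and $O\cap S=\emptyset$.
The \emph{prefixes} of an ordering of $V$ are the sets of its first $i$ elements, for $0\le i\le|V|$.
Given a set of rules, we call an ordering \emph{feasible} if none of its prefixes violates a rule.

A \emph{sentence} is an expression $\forall x\in\{0,1\}^n\,\exists y\ \varphi(x,y)$, where $n\ge1$ and $\varphi$ is a Boolean formula.
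Deciding whether a sentence is true is $\PiTwo$-complete~\cite{Sto,Wra}.

\begin{theorem}\label{thm:order}
From a sentence one can construct in polynomial time a set $V$, a set of rules on $V$, and an integer $\theta\ge0$ with the following property.
The family of feasible orderings is $\theta$-near if the sentence is true, and $\theta$-far if it is false.
\end{theorem}

We first construct a family $\mathcal S_0$ with the required gap, and then describe it by rules.

\subsection{Reduction}

Let $B=\{a_{i,j},b_{i,j}\mid i\in[n],\ j\in\mathbb Z_4\}$ and $\Lambda=(4n)^3$.
A vector $J=(j_1,\dots,j_n)\in\mathbb Z_4^n$ represents the assignment $x(J)$ whose $i$th value is $0$ if $j_i\in\{0,1\}$ and $1$ if $j_i\in\{2,3\}$.
We call $J$ \emph{valid} if $\varphi(x(J),y)$ holds for some $y$.

To each $J$ we assign a list $\Gamma(J)$ of ordered pairs, called \emph{arcs}, arranged in some canonical order.
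For each $i\in[n]$, it contains
\begin{itemize}
\item $\Lambda$ copies of $(a_{i,j},b_{i,j})$ for every $j\in\mathbb Z_4$, and
\item one copy of $(b_{i,j_i},a_{i,j_i+1})$.
\end{itemize}
The number of arcs is $R=n(4\Lambda+1)$.
For each arc $(u,v)$, let $\gamma$ be a canonical ordering of $B\setminus\{u,v\}$, and form the two \emph{rows}
\[
v\,u\,\gamma\qquad\text{and}\qquad \rev(\gamma)\,v\,u .
\]
Let $\omega(J)$ be the concatenation of all $2R$ rows.
Each element of $B$ occurs $2R$ times in this word.

Let $U=B\times[2R]$, and call $v$ the \emph{type} of $(v,r)\in U$.
Define $\mathcal S_0$ as the family of all orderings of $U$ whose sequence of types equals $\omega(J)$ for some valid $J$.
Put
\[
f_0=n(8\Lambda+1),\qquad \theta_0=\binom{|U|}2+2f_0-2R\ \ge 0 .
\]

\begin{proposition}\label{prop:gap}
The family $\mathcal S_0$ is $\theta_0$-near if the sentence is true, and $\theta_0$-far if it is false.
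\end{proposition}

\subsection{Proof of Proposition~\ref{prop:gap}}

For dice families $Y,Y'$ on $B$, write
\[
p(u,v)=\Pr[Y_u<Y_v]+\Pr[Y'_u<Y'_v],\qquad f(J)=\sum_{(u,v)\in\Gamma(J)}p(u,v),
\]
where arcs are counted with multiplicity.
Note that $p(u,v)+p(v,u)=2$ for $u\ne v$.

\begin{claim}\label{clm:true}
If the sentence is true, then for all $Y,Y'$ there is a valid $J$ with $f(J)\le f_0+\frac14$.
\end{claim}

\begin{proof}
Every $J$ is valid, so we may choose each $j_i$ separately.
Fix $i$, omit it from the notation, and define $t\ge0$ by
\[
t^4=\sum_{j\in\mathbb Z_4}\Pr[Y_{b_j}<Y_{a_j}].
\]
The four events $Y_{b_j}<Y_{a_{j+1}}$ involve disjoint pairs of variables, so they are independent.
If all four occur, then $Y_{b_j}<Y_{a_j}$ for some $j$, since otherwise we would have a cycle of strict inequalities.
Hence the product of their probabilities is at most $t^4$, and one of them has probability at most $t$.
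Choose its index as $j_i$.

The arcs belonging to $i$ now contribute to $f(J)$ at most $\Lambda(4-t^4)+t$ through $Y$ and at most $4\Lambda+1$ through $Y'$.
Moreover, $t-\Lambda t^4\le 1/(4n)$: this is clear for $t\le1/(4n)$, and the left side is negative for larger $t$.
Summing over $i$ proves the claim.
\end{proof}

\begin{claim}\label{clm:false}
If the sentence is false, then there are orderings $Y,Y'$ of $B$ such that $f(J)\ge f_0+1$ for every valid $J$.
\end{claim}

\begin{proof}
Choose $x^*$ such that $\varphi(x^*,y)$ fails for all $y$.
For each $i$, consider the directed cycle $a_{i,0},b_{i,0},a_{i,1},b_{i,1},\dots,a_{i,3},b_{i,3}$.
Deleting its arc $(b_{i,j},a_{i,j+1})$ leaves a directed path, which orders these eight elements.
Let $Y$ order them according to the path for $j=2x_i^*$, and let $Y'$ do so for $j=2x_i^*+1$.
The arcs belonging to $i$ contribute $8\Lambda+1$ to $f(J)$ if $x(J)_i=x_i^*$, and $8\Lambda+2$ otherwise.
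Every valid $J$ has $x(J)\ne x^*$.
\end{proof}

Next we relate $f(J)$ to the word $\omega(J)$.
Give a pair of positions of $\omega(J)$ the \emph{value} $1$ if their letters are equal.
Give it the value $p(u,v)$ if the earlier letter is $v$ and the later letter is $u\neq v$.

\begin{claim}\label{clm:word}
The values of all pairs of positions sum to $\binom{|U|}2+2f(J)-2R$.
\end{claim}

\begin{proof}
Each row is an ordering of $B$.
Between any two rows, the pair with $v$ in the earlier row and $u\ne v$ in the later row can be matched with the pair in which the two letters are exchanged.
Their values sum to $2$.
So pairs in different rows have average value $1$.

Now consider the pairs within the two rows of an arc $(u,v)$.
Any two letters other than the pair $\{u,v\}$ occur once in each order, which again gives average value $1$.
The two remaining pairs have value $p(u,v)$ each.
Thus the sum exceeds the number of pairs by $\sum_{(u,v)\in\Gamma(J)}(2p(u,v)-2)=2f(J)-2R$.
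\end{proof}

Suppose that the sentence is true, and let $X,X'$ be dice families on $U$.
Define $Y_v=X_{(v,r_v)}$, where the indices $r_v\in[2R]$ are uniform and independent of each other and of $X$.
Define $Y'$ from $X'$ in the same way.
These are dice families on $B$.
Take $J$ from Claim~\ref{clm:true}, and choose $\sigma$ uniformly among the orderings with type sequence $\omega(J)$.

Two positions of different types hold independent uniform elements of those types.
Two positions of the same type hold a pair that is equally likely to be in either order.
So the expected contribution of each pair of positions to $d(X,\sigma)+d(X',\sigma)$ is its value.
By Claim~\ref{clm:word}, the expected total is at most $\theta_0+\frac12$.
Hence $\mathcal S_0$ is $\theta_0$-near.

Suppose that the sentence is false, and take $Y,Y'$ from Claim~\ref{clm:false}.
Obtain $\pi$ from $Y$ by replacing each $v$ with $(v,1),\dots,(v,2R)$.
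Obtain $\pi'$ from $Y'$ by replacing each $v$ with $(v,2R),\dots,(v,1)$.
For every $\sigma\in\mathcal S_0$, each pair of positions contributes exactly its value to $d(\pi,\sigma)+d(\pi',\sigma)$.
The total is at least $\theta_0+2$, so $\mathcal S_0$ is $\theta_0$-far.
\qed

\subsection{Description by Rules (Proof of Theorem~\ref{thm:order})}

Membership in $\mathcal S_0$ can be verified in polynomial time from a certificate $(J,y)$.
By the Cook--Levin construction, we can therefore compute a 3-CNF formula $\psi$ with the following property.
Its variables include $z_{uv}$ for all distinct $u,v\in U$.
An assignment to the variables $z_{uv}$ extends to a satisfying assignment if and only if, for some $\sigma\in\mathcal S_0$, it makes $z_{uv}$ true exactly when $u$ precedes $v$ in $\sigma$.

Let $Z$ consist of the variables of $\psi$ and one more variable $z_0$.
Let $V=U\cup\{z,\bar z\mid z\in Z\}$.
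A set $S\subseteq V$ defines an assignment $\alpha_S$, in which a variable $z$ of $\psi$ is true if and only if exactly one of $z$ and $z_0$ is in $S$.
For all distinct $u,v\in U$, we require the following of every set $S$ with $u\in S$ and $v\notin S$:
\begin{enumerate}[(i)]
\item for each $z\in Z$, exactly one of $z$ and $\bar z$ is in $S$;
\item $\alpha_S$ satisfies each clause of $\psi$;
\item $\alpha_S$ makes $z_{uv}$ true.
\end{enumerate}
Each individual requirement depends on the membership of at most six elements, including $u$ and $v$.
It is therefore expressed by at most $2^6$ rules.
Let $\kappa=\binom{|V|}2-\binom{|U|}2$ and $\theta=\theta_0+\kappa$.

\begin{claim}\label{clm:rules}
The restriction to $U$ of a feasible ordering is in $\mathcal S_0$.
Conversely, every $\sigma\in\mathcal S_0$ has two feasible extensions that disagree on every pair not contained in $U$.
\end{claim}

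\begin{proof}
In a feasible ordering, consider the prefixes that contain some but not all of $U$.
They are nested, so by (i) they have the same intersection with $V\setminus U$.
Hence they define one assignment, which satisfies $\psi$ by (ii).
If $u$ precedes $v$, then (iii), applied to the prefix ending at $u$, shows that $z_{uv}$ is true.
This proves the first statement.

For the second, take a satisfying assignment that encodes $\sigma$, and set $z_0$ to false.
Let $\eta$ list the true literals and $\eta'$ the false ones.
Complementing $S\setminus U$ within $V\setminus U$ does not change $\alpha_S$.
Hence both $\eta\,\sigma\,\eta'$ and $\rev(\eta')\,\sigma\,\rev(\eta)$ are feasible.
\end{proof}

Suppose that $\mathcal S_0$ is $\theta_0$-near.
Given dice families $X,X'$ on $V$, choose $\sigma\in\mathcal S_0$ for their restrictions to $U$.
Averaged over the two extensions in Claim~\ref{clm:rules}, each of the $\kappa$ additional pairs contributes $1$.
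So one extension $\tilde\sigma$ satisfies $d(X,\tilde\sigma)+d(X',\tilde\sigma)\le\theta+\frac12$.

Suppose that $\mathcal S_0$ is $\theta_0$-far, as witnessed by $\pi,\pi'$.
Let $\xi$ be any ordering of $V\setminus U$.
The orderings $\xi\,\pi$ and $\pi'\,\rev(\xi)$ disagree on all $\kappa$ additional pairs, so each of these pairs contributes exactly $1$ against any ordering.
By Claim~\ref{clm:rules}, the feasible orderings form a $\theta$-far family.
Together with Proposition~\ref{prop:gap}, this proves Theorem~\ref{thm:order}.
\qed

\section{Hardness for Split Graphs (Proof of Theorem~\ref{thm:main})}\label{sec:split}

Take $V$, the rules, and $\theta$ from Theorem~\ref{thm:order}, and let $h=|V|$.

\subsection{From Rules to Neighborhoods}

For an ordering $\sigma$ of $V$ and a nonempty set $e\subseteq V$, let $\last_\sigma(e)\in[h]$ be the largest position of an element of $e$.
For a multiset $\mathcal E$ of such sets, let $\cost(\sigma)=\sum_{e\in\mathcal E}\last_\sigma(e)$.
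This is the objective function of minimum latency set cover~\cite{HL}.

\begin{lemma}\label{lem:cost}
One can compute in polynomial time a multiset $\mathcal E$ and an integer $c_0\ge0$ such that $\cost(\sigma)=c_0$ if $\sigma$ is feasible, and $\cost(\sigma)\ge c_0+1$ otherwise.
\end{lemma}

\begin{proof}
Let $m$ be the number of rules.
Let $\viol(\sigma)$ count the pairs consisting of a prefix of $\sigma$ and a rule that it violates.
The indicator that $S$ violates $(I,O)$ equals
\[
\sum_{O'\subseteq O}(-1)^{|O'|}\,\mathbf 1[I\cup O'\subseteq S].
\]
A nonempty set $e$ is contained in exactly $h+1-\last_\sigma(e)$ prefixes.
Summing over rules and prefixes gives
\[
\viol(\sigma)=\lambda+\sum_{e\subseteq V,\ 1\le|e|\le6}\lambda_e\,\last_\sigma(e),
\]
where the integers $\lambda,\lambda_e$ do not depend on $\sigma$, and $|\lambda_e|\le m$.

Put $3m+\lambda_e$ copies of each of these sets $e$ into $\mathcal E$.
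By symmetry, $\sum_{1\le|e|\le6}\last_\sigma(e)$ does not depend on $\sigma$.
Hence $\cost(\sigma)-\viol(\sigma)$ is a constant $c_0$, which we compute from any one ordering.
The singletons alone give $\cost(\sigma)\ge mh(h+1)$, while $\viol(\sigma)\le m(h+1)$.
So $c_0\ge0$.
\end{proof}

\subsection{Reduction}

Set
\begin{gather*}
P=2(\theta+1)c_0+2,\qquad M=(\theta+1)P,\\
W=2(M+1)Ph+2MPc_0+(\theta+1)P^2 .
\end{gather*}
The weighted graph $(H,w)$ consists of
\begin{itemize}
\item a clique on $V$, whose vertices have weight $P$;
\item \emph{walls} $g_0,\dots,g_M$ of weight $W$, each with neighborhood $V$;
\item \emph{requests} $r_{j,e}$ of weight $1$ with neighborhood $e$, one for each $j\in[M]$ and each member $e$ of the multiset $\mathcal E$.
\end{itemize}
Let $G$ be the blow-up in which the classes of $V$ are cliques and the classes of the walls are independent sets.
Then $G$ is a connected split graph of polynomial size.
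Define
\[
\ell_0=2(M+1)WPh,\qquad \ell=\ell_0+2MPc_0+\bigl(\theta+\tfrac12\bigr)P^2,\qquad k=\ell+h\binom P2 .
\]
These are integers because $P$ is even.
The choice of $W$ ensures that
\begin{equation}\label{eq:W}
\ell<W^2\qquad\text{and}\qquad \ell-\ell_0<W .
\end{equation}
Membership in $\PiTwo$ was shown in Section~\ref{sec:prelim}, so Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:split}
We have $\diam(\A(G))\le k$ if and only if the sentence is true.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:split}}

\subsubsection*{Sufficiency (``if'' part)}

Suppose that the sentence is true, and let $\pi,\pi'$ be arbitrary orderings of $V(G)$.
For $v\in V$, let $X_v$ be the position in $\pi$ of a uniformly random vertex of the class of $v$, chosen independently for each $v$.
Define $X'$ from $\pi'$ in the same way.
By Theorem~\ref{thm:order}, some feasible $\sigma$ satisfies $d(X,\sigma)+d(X',\sigma)\le\theta+\frac12$.

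Let $\zeta$ list first the classes of $V$ in the order $\sigma$, each ordered internally as in $\pi$, and then the remaining vertices.
In $T_\zeta$, the clique forms a path starting at the root, and all other vertices are leaves.
A vertex in the class of a wall has $Ph$ vertices above it.
The request $r_{j,e}$ has $P\,\last_\sigma(e)$ vertices above it.
By Lemma~\ref{lem:cost}, these numbers sum to $\ell_0/2+MPc_0$.

Among pairs of clique vertices from different classes, exactly $P^2d(X,\sigma)$ are ordered differently by $\pi$ and $\zeta$.
The analogous statement holds for $\pi'$.
Lemma~\ref{lem:upper} gives
\begin{align*}
\dist(T_\pi,T_\zeta)&\le \ell_0/2+MPc_0+P^2d(X,\sigma),\\
\dist(T_{\pi'},T_\zeta)&\le \ell_0/2+MPc_0+P^2d(X',\sigma)+h\tbinom P2 .
\end{align*}
Adding the two bounds yields $\dist(T_\pi,T_{\pi'})\le k$.

\subsubsection*{Necessity (``only if'' part)}

Suppose that the sentence is false.
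Let $\pi,\pi'$ be orderings of $V$ witnessing that the feasible orderings are $\theta$-far.
Let $R_j$ list the requests $r_{j,e}$ in any order, and put
\[
\xi=g_M\,R_M\,g_{M-1}\,R_{M-1}\cdots g_1\,R_1\,g_0 .
\]
The orderings $\xi\,\pi$ and $\rev(\xi)\,\pi'$ define two elimination trees of $H$, both of which are paths.
By Lemma~\ref{lem:avg}, it is enough to show that their weighted distance exceeds $\ell$.
Assume for a contradiction that some rotation sequence from the first to the second has weight at most $\ell$.

\begin{claim}\label{clm:walls}
Each wall is swapped exactly twice with each vertex of $V$, and with no other vertex.
\end{claim}

\begin{proof}
No two walls are swapped, since $\ell<W^2$.
The order of the walls is reversed between the two ends of the sequence.
By Observation~\ref{obs}(c), no wall stays above a vertex $v\in V$ throughout.
Every wall is adjacent to $v$ and is above $v$ at both ends, so it is swapped with $v$ at least twice.
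These swaps have total weight $\ell_0$.
Any further swap involving a wall has weight at least $W$, which is impossible by~\eqref{eq:W}.
\end{proof}

At any moment, the \emph{stage} of $v\in V$ is the number of swaps that $v$ has made with walls so far.
It increases from $0$ to $2M+2$.

\begin{claim}\label{clm:stage}
Each $v\in V$ first passes $g_0,\dots,g_M$ in this order, and is then passed by $g_0,\dots,g_M$ in this order.
Whenever two vertices of $V$ are swapped, they are in the same stage.
\end{claim}

\begin{proof}
List the walls above $v$, starting from the root.
By Observation~\ref{obs}(a) and Claim~\ref{clm:walls}, this list changes only when $v$ is swapped with a wall.
If $v$ passes a wall, the last entry is removed.
If a wall passes $v$, it is appended.
Each wall is removed once and later appended for good, so all removals precede all appends.
The successive lists are thus
\[
(g_M,\dots,g_0),\ (g_M,\dots,g_1),\ \dots,\ (g_M),\ (\,),\ (g_0),\ \dots,\ (g_0,\dots,g_M).
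\]
They are distinct, so the list determines the stage.
Two vertices of $V$ that are parent and child have the same list.
\end{proof}

Let $s$ be the number of rotations that swap two vertices of $V$.
Call a stage \emph{quiet} if no such rotation takes place in it.
By Claim~\ref{clm:stage}, at most $s$ stages are not quiet.

\begin{claim}\label{clm:quiet}
Let $j\in[M]$.
If stage $j$ is quiet, then there is an ordering $\sigma$ of $V$ such that
\begin{enumerate}[(i)]
\item $d(\pi,\sigma)+d(\pi',\sigma)\le s$, and
\item there are at least $\cost(\sigma)$ rotations in which a vertex of $V$ passes a request of $R_j$.
\end{enumerate}
If stage $M+1+j$ is quiet, the same holds with (ii) counting the rotations in which a request of $R_j$ passes a vertex of $V$.
\end{claim}

\begin{proof}
Suppose that stage $j$ is quiet.
Let $\sigma$ be the order in which the vertices of $V$ enter stage $j$, that is, pass $g_{j-1}$.
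If $u$ precedes $v$ in $\sigma$, then just after $u$ enters, $u$ is above $g_{j-1}$ and $g_{j-1}$ is above $v$.
So each pair of $V$ is ordered as in $\pi$ at the start, as in $\sigma$ at some moment, and as in $\pi'$ at the end.
Since $V$ is a clique, Observation~\ref{obs}(a) gives (i).

For (ii), fix a request $r=r_{j,e}$, and let $v$ be the last element of $e$ in $\sigma$.
The vertices $g_j,r,g_{j-1}$ are adjacent to $v$, start above $v$ in this order, and are never swapped with each other.
By Observation~\ref{obs}(b), $v$ passes $r$, and it first does so after passing $g_{j-1}$ and before passing $g_j$.
Let $t$ be the time of this rotation.
Then $v$ is in stage $j$ at time $t$.

Let $u$ precede $v$ in $\sigma$.
Just after $u$ enters stage $j$, it is above $v$.
From then until time $t$, the stage of $u$ is at least $j$ and that of $v$ is at most $j$.
As stage $j$ is quiet, $u$ and $v$ are not swapped in this period.
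Just before time $t$, therefore, $u$ is above $v$, and hence above the parent $r$ of $v$.

Before time $t$, the request $r$ is always above $v$, so it is always comparable with $u$.
It starts above $u$, and therefore $u$ has passed $r$.
Counting $v$ as well, at least $\last_\sigma(e)$ vertices of $V$ pass $r$.
Summing over $e\in\mathcal E$ proves (ii).

For the last statement, reverse the rotation sequence, and rename $g_i$ as $g_{M-i}$ and $R_i$ as $R_{M+1-i}$.
Stage $M+1+j$ becomes stage $M+1-j$, and the same argument applies.
\end{proof}

Claim~\ref{clm:quiet} concerns $2M$ stages, of which at least $2M-s$ are quiet.
The rotations that it counts for different stages are distinct, and each has weight $P$.

If $s\le\theta$, then by (i) none of the orderings $\sigma$ is feasible.
By Lemma~\ref{lem:cost} and $P\ge c_0+1$, the weight of the sequence is at least
\[
\ell_0+sP^2+(2M-s)P(c_0+1)\ \ge\ \ell_0+2MPc_0+2MP\ >\ \ell .
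\]
If $s\ge\theta+1$, then we use only $\cost(\sigma)\ge c_0\ge0$.
Since $(\theta+1)c_0<P/2$, the weight is at least
\[
\ell_0+sP^2+(2M-s)Pc_0\ \ge\ \ell_0+2MPc_0+(\theta+1)(P^2-Pc_0)\ >\ \ell .
\]
Both cases contradict our assumption.
This proves Proposition~\ref{prop:split}, and with it Theorem~\ref{thm:main}.
\qed

\section{Hardness of Approximation (Proof of Theorem~\ref{thm:apx})}\label{sec:apx}

There is a constant $\delta>0$ such that it is NP-hard to estimate the minimum size of a vertex cover of a cubic graph within a factor of $1+\delta$~\cite{AK,CC}.
Components isomorphic to $K_4$ can be handled separately.
The rest of the graph can be properly 3-colored in polynomial time by Brooks' theorem~\cite{Lov}.

\subsection{Reduction}

Let $F$ be a cubic graph on $n$ vertices with color classes $A,B,C$, where $A\ne\emptyset$.
Let $\tau$ be the minimum size of a vertex cover of $F$, so that $n/2\le\tau\le n$.
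For a constant integer $L\ge16$, put
\[
D=Ln,\qquad M=28L^2,\qquad \beta=2D^2+6nD .
\]

We construct $(H,w)$ from $F$ as follows.
Add four \emph{hubs} $a,b,c,q$.
Make each of $A\cup\{a\}$, $B\cup\{b\}$, and $C\cup\{c\}$ a clique, and add the edges $qb$ and $qc$.
The resulting connected graph is the \emph{core}.
Then add three families of \emph{satellites}:
\begin{itemize}
\item $u_0,\dots,u_M$, each with neighborhood $\{b,q\}$;
\item $a_1,\dots,a_M$, each with neighborhood $\{a\}$;
\item $c_1,\dots,c_M$, each with neighborhood $\{c,q\}$.
\end{itemize}
The vertices of $F$ have weight $1$, the hubs and all $u_j$ have weight $D$, and all $a_j$ and $c_j$ have weight $2n$.
Let $G$ be the blow-up in which hubs become cliques and satellites become independent sets.

\begin{proposition}\label{prop:apx}
We have
\[
2M(\beta+D\tau)\ \le\ \diam(\A(G))\ \le\ 2\,\rad(\A(G))\ \le\ 2M(\beta+D\tau+5n^2).
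\]
\end{proposition}

This implies Theorem~\ref{thm:apx}.
Indeed, both
\[
\frac{\diam(\A(G))}{2MD}-\frac\beta D\qquad\text{and}\qquad\frac{\rad(\A(G))}{MD}-\frac\beta D
\]
lie in $[\tau,\tau+5n/L]$.
The graph $G$ has $N=C_Ln$ vertices, where $C_L$ depends only on $L$.
Let $\varepsilon=C_L^{-2}$.
An additive error of $\varepsilon N^2=n^2$ changes either expression by at most $n/L$.
After adding $n/L$, we obtain a number between $\tau$ and $\tau+7n/L\le(1+14/L)\tau$.
It remains to choose $L\ge14/\delta$.

\subsection{Proof of Proposition~\ref{prop:apx}}

The middle inequality follows from the triangle inequality.

\subsubsection*{Upper bound}

Let $S$ be a minimum vertex cover of $F$.
Let $\zeta$ list $S$, then the classes of $q,a,b,c$ in this order, then $V(F)\setminus S$, and finally the classes of the satellites.
Deleting $S$ separates the class of $a$ from the classes of $b$, $c$, and $q$.
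Deleting the class of $q$ as well separates those of $b$ and $c$.
A vertex in a satellite class becomes isolated once the classes of its adjacent hubs are deleted.

Hence, in $T_\zeta$, a vertex in the class of $u_j$ or $c_j$ has at most $2D+\tau$ vertices above it.
A vertex in the class of $a_j$ has at most $D+\tau$.
There are at most $5D$ other vertices, and each has at most $5D$ vertices above it.
By Lemma~\ref{lem:upper}, the distance from any tree to $T_\zeta$ is at most
\[
(M+1)D(2D+\tau)+2nM(3D+2\tau)+25D^2\ \le\ M(\beta+D\tau+4n^2)+28D^2 .
\]
Since $28D^2=Mn^2$, this proves the bound on the radius.

\subsubsection*{Lower bound}

Let $\pi$ be any ordering of the core, and let
\[
\xi=u_M\,a_M\,c_M\,u_{M-1}\cdots u_1\,a_1\,c_1\,u_0 .
\]
Consider any rotation sequence from $T_{\xi\pi}$ to $T_{\rev(\xi)\pi}$ in $H$.
In both trees, the satellites form a path above the whole core.
By Lemma~\ref{lem:avg}, it suffices to show that the sequence has weight at least $2M(\beta+D\tau)$.

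Let $Y=V(F)\cup\{a,c\}$.
We count four disjoint kinds of rotations, which swap respectively
\begin{enumerate}[(1)]
\item a satellite and an adjacent hub;
\item two satellites of the same family;
\item for some $j$, either $a_j$ and one of $u_{j-1},u_j,b,q$, or $c_j$ and one of $u_{j-1},u_j,b$;
\item a vertex of $Y$ and one of $b,q,u_0,\dots,u_M$.
\end{enumerate}
Let $w_i$ be the total weight of the rotations of kind $i$.

\begin{claim}\label{clm:base}
$w_1+w_2/2\ge2M\beta$.
\end{claim}

\begin{proof}
Assign to each satellite $y$ the weight of its rotations of kind 1 and a quarter of the weight of its rotations of kind 2.
Let $\deg(y)\le2$ be its degree in $H$.
We show that $y$ receives at least $2\deg(y)Dw(y)$.
These amounts sum to at least $2M\beta$.

If $y$ is swapped with every adjacent hub, then it is swapped with each of them at least twice, and we are done.
Otherwise, $y$ stays above an adjacent hub throughout.
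By Observation~\ref{obs}(c), it is then swapped with every other member of its family.
So it receives at least $(M-1)w(y)^2/4\ge4Dw(y)$, where we used $w(y)\ge2n$.
\end{proof}

Call $u_i$ \emph{clean} if it takes part in no rotation of kind 2.
Call $j\in[M]$ \emph{good} if $u_{j-1}$ and $u_j$ are clean and neither $a_j$ nor $c_j$ takes part in a rotation of kind 3.
Otherwise, call $j$ \emph{bad}.

A swap of two satellites $u_i,u_{i'}$ makes at most four indices bad, and half of its weight is $D^2/2\ge 8D\tau$.
A rotation of kind 3 makes one index bad, and its weight is $2nD\ge2D\tau$.
Therefore
\begin{equation}\label{eq:bad}
w_2/2+w_3\ \ge\ 2D\tau\cdot(\text{number of bad indices}).
\end{equation}

Let $x\in\{b,q\}$.
By Observation~\ref{obs}(c), a clean $u_i$ is swapped with $x$ at least twice.
Let $s_x(i)$ and $t_x(i)$ be the times of the first and the last such swap.
By Observation~\ref{obs}(b), applied to the sequence and to its reverse, both $s_x(i)$ and $t_x(i)$ increase with $i$.

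Moreover, $s_x(i')<t_x(i)$ whenever $u_i$ and $u_{i'}$ are clean.
Otherwise, just after time $t_x(i)$, the vertex $u_i$ lies between $u_{i'}$ and $x$, and it stays above $x$ from then on.
By Observation~\ref{obs}(b), $x$ could then not pass $u_{i'}$.
It follows that, for fixed $x$, the open intervals
\[
I_x(j)=(s_x(j-1),s_x(j)),\qquad I'_x(j)=(t_x(j-1),t_x(j))\qquad(j\text{ good})
\]
are pairwise disjoint.

For good $j$, define two sets of rotations of kind 4.
\begin{itemize}
\item $\mathcal R_j$ consists of those in which a vertex of $Y$ passes $u_{j-1}$, or is swapped with some $x\in\{b,q\}$ during $I_x(j)$.
\item $\mathcal R'_j$ consists of those in which a vertex of $Y$ is passed by $u_j$, or is swapped with some $x\in\{b,q\}$ during $I'_x(j)$.
\end{itemize}
All these sets are pairwise disjoint.

\begin{claim}\label{clm:window}
For good $j$, each of $\mathcal R_j$ and $\mathcal R'_j$ has total weight at least $D\tau$.
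\end{claim}

\begin{proof}
We treat $\mathcal R_j$; reversing the sequence gives the statement for $\mathcal R'_j$.
A rotation of kind 4 involving $y\in Y$ has weight $Dw(y)$.
We are done if $a$ or $c$ takes part in a rotation of $\mathcal R_j$, or if the vertices of $F$ that take part form a vertex cover.
So suppose that $a$, $c$, and both ends of some edge $vv'$ of $F$ take part in none.
Define $x$, a connected set $Q\ni x$, and a satellite $z$ as follows.
\begin{center}
\begin{tabular}{llll}
\hline
edge & $x$ & $Q$ & $z$\\
\hline
$v\in B,\ v'\in A$ & $b$ & $\{b,v,v',a\}$ & $a_j$\\
$v\in C,\ v'\in A$ & $q$ & $\{q,c,v,v',a\}$ & $a_j$\\
$v\in B,\ v'\in C$ & $b$ & $\{b,v,v',c\}$ & $c_j$\\
\hline
\end{tabular}
\end{center}
In each case, $z$ has a neighbor in $Q$.
Since $j$ is good, $z$ is never swapped with $x$, $u_{j-1}$, or $u_j$.

Initially, the connected set $Q\cup\{u_{j-1}\}$ lies in the subtree of $u_{j-1}$.
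Before time $s_x(j-1)$, no vertex of $Q$ passes $u_{j-1}$, so the set stays in that subtree.
Thus $z$ stays comparable with $u_{j-1}$.
By Observation~\ref{obs}(a), it stays above $u_{j-1}$, which is above $x$.

At time $s_x(j-1)$, the vertex $x$ takes over the subtree of $u_{j-1}$, which contains $Q$ but not $z$.
During $I_x(j)$, no vertex of $Q$ is swapped with $x$.
So $Q$ stays in the subtree of $x$, and $z$ stays above $x$.

We have shown that $z$ is above $x$ at all times before $s_x(j)$.
So is $u_j$, which starts above $z$.
By Observation~\ref{obs}(b), $x$ cannot pass $u_j$ at time $s_x(j)$, a contradiction.
\end{proof}

Claim~\ref{clm:window} and~\eqref{eq:bad} give $w_2/2+w_3+w_4\ge2MD\tau$.
Adding the inequality of Claim~\ref{clm:base} completes the proof of Proposition~\ref{prop:apx}.
\qed

\section{Hardness for Polymatroids (Proof of Theorem~\ref{thm:poly})}

We use the following standard facts~\cite{Pos,PRW}.
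\begin{enumerate}
\item $\mathbf B(\mathcal H)$ is the Minkowski sum, over $e\in\mathcal H$, of the simplices spanned by the unit vectors indexed by $e$.
\item An ordering $\sigma$ of the ground set gives the vertex whose $v$th coordinate counts the sets of $\mathcal H$ with first element $v$. Every vertex arises in this way. Two distinct vertices are adjacent if and only if they are given by two orderings that differ by exchanging consecutive entries.
\item If $\mathcal C(G)$ is the family of vertex sets inducing nonempty connected subgraphs of $G$, then $\mathbf B(\mathcal C(G))$ is a realization of $\A(G)$.
\end{enumerate}

By the second fact, the diameter of $\mathbf B(\mathcal H)$ is at most quadratic in the size of the ground set, and vertices and edges have short certificates.
So the decision problem is in $\PiTwo$.

The family $\mathcal C(G)$ is too large to be listed in a reduction.
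We replace it by the family $\mathcal P(G)$ of vertex sets of induced paths, using the following elementary lemma.

\begin{lemma}\label{lem:paths}
The polytopes $\mathbf B(\mathcal P(G))$ and $\mathbf B(\mathcal C(G))$ have the same normal fan.
\end{lemma}

\begin{proof}
Two generic linear functions are maximized at the same vertex of a Minkowski sum if and only if this is so for every summand.
Since $\mathcal P(G)\subseteq\mathcal C(G)$, it suffices to prove the following: if orderings $\sigma$ and $\sigma'$ agree on the first element of every induced path, then they agree on the first element of every $S\in\mathcal C(G)$.

Let $v$ be the first element of $S$ in $\sigma$, and let $u\in S\setminus\{v\}$.
A shortest path from $v$ to $u$ in $G[S]$ is induced, and its first element in $\sigma$ is $v$.
Hence $v$ precedes $u$ in $\sigma'$.
\end{proof}

Thus $\mathbf B(\mathcal P(G))$ is a simple polytope with the same graph as $\A(G)$.

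An induced path contains at most two vertices of any clique.
A vertex whose neighborhood is a clique can only be an end of an induced path.
In a split graph, induced paths therefore have at most four vertices.
The graph $G$ of Section~\ref{sec:apx} is covered by four cliques together with vertices whose neighborhoods are cliques, so its induced paths have at most ten vertices.
In both cases, $\mathcal P(G)$ can be listed in polynomial time.
Theorem~\ref{thm:poly} now follows from the reductions of Sections~\ref{sec:split} and~\ref{sec:apx}.
\qed

\section{Conclusion}

The diameter problem is $\PiTwo$-complete for graph associahedra and for base polytopes of coverage polymatroids, and it has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
Both of our reductions use large cliques, so they leave open the complexity for trees and for graphs of bounded treewidth.
For the radius we have shown NP-hardness, while the natural upper bound is $\Sigma_3^{\mathrm p}$.
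Dorfer~\cite{DorferOdd} asked whether computing the radius of a polytope is $\Sigma_3^{\mathrm p}$-hard, and we do not know the answer for graph associahedra.

\begin{thebibliography}{99}
\small

\bibitem{AK}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoret. Comput. Sci.} 237, 2000.

\bibitem{Ber}
B.~A. Berendsohn.
The diameter of caterpillar associahedra.
SWAT 2022. arXiv:2110.12928.

\bibitem{BS}
A.~E. Black and R.~Steiner.
Finding short paths on simple polytopes.
arXiv:2603.05482, 2026.

\bibitem{CLP}
J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero.
On the diameter of tree associahedra.
\emph{Electron. J. Combin.} 25(4), 2018.

\bibitem{CPV}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
Diameter estimates for graph associahedra.
\emph{Ann. Comb.} 26, 2022. arXiv:2106.16130.

\bibitem{CS}
J.~Cardinal and R.~Steiner.
Shortest paths on polymatroids and hypergraphic polytopes.
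\emph{Combin. Theory}, 2025. arXiv:2311.00779.

\bibitem{CD}
M.~Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology Appl.} 153, 2006.

\bibitem{CC}
M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a.
Complexity of approximating bounded variants of optimization problems.
\emph{Theoret. Comput. Sci.} 354, 2006.

\bibitem{CSSV}
L.~F.~I. Cunha, I.~Sau, U.~S. Souza, and M.~Valencia-Pabon.
Computing distances is FPT on graph associahedra and W[2]-hard on hypergraphic polytopes.
arXiv:2504.18338.

\bibitem{Dorfer}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
arXiv:2602.22874, 2026.

\bibitem{DorferOdd}
J.~Dorfer.
Higher hardness results for the reconfiguration of odd matchings.
arXiv:2602.09573, 2026.

\bibitem{FT}
A.~M. Frieze and S.-H. Teng.
On the complexity of computing the diameter of a polytope.
\emph{Comput. Complexity} 4, 1994.

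\bibitem{HL}
R.~Hassin and A.~Levin.
An approximation algorithm for the minimum latency set cover problem.
ESA 2005.

\bibitem{Ito}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, and Y.~Okamoto.
Hardness of finding combinatorial shortest paths on graph associahedra.
ICALP 2023. arXiv:2304.14782.

\bibitem{LM}
V.~Livanos and C.~Ma.
Inapproximability of distance and diameter for perfect matching polytopes.
arXiv:2612.22761, 2026.

\bibitem{Lov}
L.~Lov\'asz.
Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B} 19, 1975.

\bibitem{MP}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
\emph{S\'em. Lothar. Combin.} 73, 2015.

\bibitem{NS}
C.~N\"obel and R.~Steiner.
Complexity of polytope diameters via perfect matchings.
arXiv:2404.04158, 2024.

\bibitem{Pos}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not.}, 2009.

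\bibitem{PRW}
A.~Postnikov, V.~Reiner, and L.~Williams.
Faces of generalized permutohedra.
\emph{Doc. Math.} 13, 2008.

\bibitem{Pournin}
L.~Pournin.
The diameter of associahedra.
\emph{Adv. Math.} 259, 2014.

\bibitem{PourninCyc}
L.~Pournin.
The asymptotic diameter of cyclohedra.
\emph{Israel J. Math.} 219, 2017.

\bibitem{San}
L.~Sanit\`a.
The diameter of the fractional matching polytope and its hardness implications.
FOCS 2018.

\bibitem{STT}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem{Sto}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.} 3, 1976.

\bibitem{Try}
S.~Trybu{\l}a.
On the paradox of three random variables.
\emph{Zastos. Mat.} 5, 1961.

\bibitem{Wra}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.} 3, 1976.

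\bibitem{Wulf}
L.~Wulf.
Computing the polytope diameter is even harder than NP-hard (already for perfect matchings).
arXiv:2502.16398, 2025.

\end{thebibliography}

\end{document}
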